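# Uniqueness in Quality Sensitive Spectrum Price Competition: Arbitrary Penalty Functions and Non-Identical Primaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a spectrum market in which $l$ primaries price channels of privately known quality. Ghosh and Sarkar proved that the Nash equilibrium (NE) is unique when the primaries are statistically identical and the penalty functions satisfy a single crossing assumption. We examine both hypotheses. For identical primaries we drop the assumption and allow a random demand that depends on the price. All NEs then have the same payoffs and the same distribution of penalties. We describe all of them, and show that the strategies are also unique unless two states are proportional on an uncountable set. For non-identical primaries and $m<l$ secondaries, we prove that single crossing guarantees a unique NE if and only if $m=1$ or $m=l-1$. If both hypotheses are dropped, uniqueness fails already in a duopoly.

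## I. Introduction

A license holder (a primary) with an idle channel can lease it to an unlicensed user (a secondary). The primary knows the quality of its own channel, but not whether its rivals have channels to sell, nor how good those are. Secondaries rank the offers by a *penalty*, which rises with the price and falls with the quality.

Ghosh and Sarkar [1] introduced this game. Their main theorem computes an NE and proves that it is the only one. It needs two hypotheses: the channel states are identically distributed, and the penalty functions satisfy a single crossing condition (Assumption 1 below). Without Assumption 1 they exhibit multiple NEs, asymmetric NEs, and a market in which their formula is not an NE. They leave price dependent demand as an open problem.

The other related work falls into two groups: i) spectrum pricing with a single quality level, and ii) first-price auctions, of which this game is a multi-unit procurement version. In the first group, Kasbekar and Sarkar prove uniqueness for unequal availability probabilities [2], and uniqueness among symmetric NEs when secondaries have random valuations [3].

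In the second group, Chawla and Hartline [4] rule out asymmetric equilibria for identical risk-neutral bidders, and McAdams [5] proves uniqueness among monotone equilibria for symmetric bidders with affiliated types. For non-identical bidders and one object, Maskin and Riley [6] prove uniqueness for two bidders with log-supermodular preferences. For more bidders they also require common preferences, a condition on risk aversion and a common highest value. Lebrun [7] and Shen, Wang and Zuo [8] treat any number of risk-neutral bidders, again with one object. For several objects, Hartline, Shah and vonAllmen [9] establish continuity and monotonicity properties of equilibria. All of these auction models have types ordered by single crossing.

First, we consider identical primaries (Section III). For arbitrary penalty functions and price dependent demand, we show that all NEs have the same payoffs and the same distribution of penalties. The only freedom left is how a primary shares penalties among states that are simultaneously indifferent to them. This contains the main theorem of [1] and explains its examples of multiplicity.

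Next, we keep Assumption 1 and let the state probabilities differ across primaries (Section IV). Together, [1] and [2] suggest that the NE should again be unique. We prove this for $m=1$ and $m=l-1$, and disprove it for every other pair $(l,m)$. Finally, we show that two primaries can have several NEs with different payoffs when neither hypothesis holds (Section V).

*The proofs are collected in the Appendix.*

## II. System Model

There are $l\ge2$ primaries, each with one channel. The channel of primary $i$ is in state $j\in\{1,\dots,n\}$ with probability $q_{i,j}\geq 0$, and is otherwise unavailable. States are independent and privately observed, and $0<\sum_jq_{i,j}<1$. For primary $i$ we ignore states with $q_{i,j}=0$. The primaries are *identical* if $q_{i,j}=q_j>0$ for all $i,j$. We then write $q=\sum_jq_j$.

### A. Penalty Functions and Strategies

A price $p$ in state $j$ induces the penalty $g_j(p)$, which is continuous and strictly increasing in $p$ and strictly decreasing in $j$. Let $f_j=g_j^{-1}$. A sale costs the primary $c$, and no secondary accepts a penalty above $v$. The *margin* in state $j$ is
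$$a_j(x)=f_j(x)-c\quad\text{for } g_j(c)\le x\le v,\qquad a_j(x)=0\quad\text{for }x<g_j(c).$$

In state $j$, primary $i$ draws its penalty from a distribution $\psi_{i,j}$ on $[\min_kg_k(c),v]$. Let $X_i$ be its penalty, with $X_i=v+1$ if the channel is unavailable. Put
$$\mu_i=\sum_jq_{i,j}\psi_{i,j},\qquad F_i(x)=\mu_i((-\infty,x)).$$

### B. Demand and Payoffs

Let $M(x)$ be the number of secondaries who accept the penalty $x$. It is a random, non-increasing, left-continuous function that vanishes for $x>v$. It is independent of the states, and the primaries know only its law. Channels are ranked by increasing penalty, with ties broken at random. The channel of rank $k$ and penalty $x$ is sold if and only if $M(x)\ge k$. Its owner then earns the margin, and otherwise earns $0$.

We exclude two degenerate situations.

- **(D1)** For each $j$ there is an $x$ with $a_j(x)\Pr(M(x)\ge1)>0$.
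- **(D2)** If $\Pr(M(x)\ge1)>0$, then $\Pr(1\le M(x)<l)>0$.

A state violating (D1) can never earn a profit. At a penalty violating (D2), there is no competition. The basic model of [1] is *fixed demand*: $M(x)=m$ for all $x\le v$, where $1\le m<l$. Our model also allows a random number of secondaries with different, possibly correlated, thresholds.

### C. Nash Equilibrium

A profile is an NE if no primary can raise its expected payoff in any state by deviating alone. Let
$$r_i(x)=\Pr\big(\#\{k\ne i:X_k<x\}<M(x)\big)$$
be the probability that $i$ would sell at $x$ if it won all ties. Conditioning on the primaries other than $i$ and $k$ gives, for $x\le v$,
$$r_i-r_k=B_{ik}\,(F_i-F_k),\qquad B_{ik}(x)=\Pr\big(M(x)=1+\#\{h\ne i,k:X_h<x\}\big).\tag{1}$$

**Lemma 1.**

1. *In an NE, primary $i$ earns $u_{i,j}=\max_x a_j(x)r_i(x)>0$ in state $j$, and every point in the support of $\psi_{i,j}$ attains this maximum.*
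2. *In an NE, suppose that $\Pr(M(x)=k)>0$ for some $k\ge1$, and that at least $k+1$ of the $\mu_i$ give positive mass to $(-\infty,x]$. Then at most one $\mu_i$ has an atom at $x$.*
3. *If no two $\mu_i$ share an atom and each $\psi_{i,j}$ is carried by the maximizers of $a_jr_i$, then the profile is an NE.*

**Theorem 1.** *Every market has an NE.*

The proof is a standard passage to the limit from finite games; compare [10], [11]. Our contribution concerns uniqueness.

### D. The Single Crossing Assumption

The following condition is taken from [1]. We impose it only where we say so.

**Assumption 1.** For $j<k$, the ratio $a_j/a_k$ is strictly increasing on $\{a_j>0\}$.

## III. Identical Primaries: Structure, Uniqueness and Computation of NE

Let $R(x,s)=\Pr(S<M(x))$, where $S$ is binomial with parameters $(l-1,s)$ and independent of $M$. By (D2), $R(x,\cdot)$ is strictly decreasing whenever $\Pr(M(x)\ge1)>0$.

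### A. Structure and Uniqueness

**Theorem 2.** *Let the primaries be identical, with arbitrary penalty functions. There is an atomless measure $\mu^*$, with distribution function $F^*$, that has the following property. Let*
$$u_j^*=\max_x a_j(x)R(x,F^*(x)),$$
*and let $\mathcal B_j$ be the set of maximizers. A profile is an NE if and only if, for every primary $i$,*
$$\sum_jq_j\psi_{i,j}=\mu^*\qquad\text{and}\qquad\psi_{i,j}(\mathcal B_j)=1\ \text{ for all }j.\tag{2}$$
*In particular, in every NE every primary earns $u_j^*$ in state $j$.*

Condition (2) concerns one primary at a time. Hence a symmetric NE exists, and primaries who take their strategies from different NEs still play an NE. The asymmetric NEs found in [1] therefore call for no coordination.

Call the penalty functions *separated* if, for $j\ne k$, the ratio $a_j/a_k$ takes each positive value at no more than countably many points.

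**Corollary 1.** *For identical primaries and separated penalty functions, the NE is unique. It is symmetric, and $q_j\psi_{i,j}$ is the restriction of $\mu^*$ to $\mathcal B_j$.*

Assumption 1 implies separation. So does real analyticity of the $f_j$, provided that no two margins are proportional. The examples of multiplicity in [1] have proportional margins.

### B. Computation

For $u\in(0,\infty)^n$ and $0<s<q$, with $\min\emptyset=\infty$, define
$$Y_j(s,u_j)=\min\{x\le v:a_j(x)R(x,s)\ge u_j\},\qquad Y(s,u)=\min_jY_j(s,u_j),$$
$$E_j(u)=\{s:Y_j(s,u_j)=Y(s,u)<\infty\},\qquad \underline u_j=\max_xa_j(x)R(x,q).$$
For fixed demand, $Y_j(s,u_j)=g_j(c+u_j/R(v,s))$ whenever this is at most $v$. We write $|E|$ for Lebesgue measure.

**Theorem 3.** *The vector $u^*$ is the only $u\ge\underline u$ such that*
$$\Big|\bigcup_{j\in K}E_j(u)\Big|\ge\sum_{j\in K}q_j\qquad\text{for all }K\subseteq\{1,\dots,n\}.\tag{3}$$
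*The measure $\mu^*$ is the image of Lebesgue measure on $(0,q)$ under $Y(\cdot,u^*)$.*

*For separated penalty functions, the following iteration converges to $u^*$. Start at $\underline u$, cycle through the states, and replace $u_j$ by the least value, not below the current one, at which $|E_j(u)|\le q_j$.*

The iteration is of the kind introduced by Oliker and Prussner [12]. Under Assumption 1 and fixed demand, the $E_j(u^*)$ are consecutive intervals, and (3) reduces to the recursion in [1].

## IV. Non-Identical Primaries

In this section the demand is fixed and the $q_{i,j}$ are arbitrary.

**Theorem 4.** *Let $m=1$ or $m=l-1$. Under Assumption 1 the NE is unique.*

The proof uses Assumption 1 only for pairs of states that occur for the same primary. By giving the primaries disjoint sets of states, it therefore also covers penalty functions and costs that depend on the primary.

**Theorem 5.** *For every $2\le m\le l-2$ there is a market that satisfies Assumption 1 and has two NEs with different payoffs. In it, the primaries share the penalty functions and the cost, and each has a single available state.*

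**Corollary 2.** *For given $1\le m<l$, Assumption 1 guarantees a unique NE for all state probabilities if and only if $m\in\{1,l-1\}$.*

The smallest counterexample thus has four primaries and two secondaries.

## V. What Happens When Both Hypotheses Are Dropped?

Theorem 2 does without Assumption 1, and Theorem 4 does without identical primaries. The two cannot be combined.

**Theorem 6.** *There is a market with two non-identical primaries and $m=1$ that has two NEs with different payoffs.*

## VI. Conclusion and Future Work

For identical primaries, single crossing is not needed for uniqueness of the payoffs and of the penalty distribution. For non-identical primaries it cannot be omitted, and it suffices exactly when $m\in\{1,l-1\}$.

The margins in Theorem 5 are specially constructed, so that theorem does not decide uniqueness for affine margins. We have also not treated secondaries who rank the channels differently from one another.

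## Appendix

### A. Proof of the Results of Section II

*Proof of Lemma 1.* The function $r_i$ is non-increasing and left-continuous. So $a_jr_i$ is left-continuous and upper semicontinuous, and its maximizers form a nonempty closed set. The maximum is positive by (D1), since all rivals are unavailable with positive probability.

The true probability of a sale at $x$ is at most $r_i(x)$, with equality unless $x$ is one of the countably many atoms of the rivals. By left continuity, the supremum of the true payoff is $\max a_jr_i$. This proves parts 1 and 3. It also shows that, in an NE, primary $i$ almost surely sells whenever
$$W_i:=\mathbf 1\{\#\{k:X_k<X_i\}<M(X_i)\}=1.$$

For part 2, suppose that two primaries have an atom at $x$. With positive probability, $M(x)=k$, both select $x$, exactly $k-1$ others select at most $x$, and the rest are unavailable. Then $W_i=1$ for everyone at $x$, but one of them does not sell. This is a contradiction. ∎

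*Proof of Theorem 1.* Restrict the penalties to increasing finite grids with dense union, and take an NE of each finite game. Along a subsequence, the payoffs converge to some $u_{i,j}$ and the strategies converge weakly to some $\psi_{i,j}$. Using quantile functions, realize all these profiles with the same states and the same $M$, so that $X_i^N\to X_i$ almost surely. Let $W_i^N$ indicate a sale in the $N$th game, and define $r_i,W_i$ from the limit profile.

A deviation to a grid point $x<y$ shows that $u_{i,j}\ge a_j(x)r_i(y)$. Letting $x\uparrow y$ gives $u_{i,j}\ge\max a_jr_i>0$. Also $\limsup W_i^N\le W_i$, because strict inequalities between the limit penalties eventually hold in game $N$, and eventually $M(X_i^N)\le M(X_i)$. Conditioning on state $j$,
$$u_{i,j}=\lim \mathbb E[a_j(X_i^N)W_i^N]\le\mathbb E[a_j(X_i)W_i]=\int a_jr_i\,d\psi_{i,j}\le u_{i,j}.$$
So $\psi_{i,j}$ is carried by maximizers of $a_jr_i$, where $a_j\ge u_{i,j}>0$. Hence $W_i^N\to W_i$ in probability, and almost surely along a further subsequence.

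Suppose that a set $T$ of primaries ties at $x$ in the limit and that $W_i=1$ on $T$. For large $N$ they all sell, which forces $M(x)\ge\#\{k:X_k<x\}+\#T$. They therefore all sell in the limit profile as well. Thus that profile pays $\max a_jr_i$ and is an NE. ∎

### B. Proof of the Results of Section III

We first prove two lemmas. The first compares two players by letting each imitate the other, an idea used for risk-neutral bidders in [4]. Here it yields a uniform gap $\epsilon$ because there are finitely many states.

**Lemma 2.** *Let $\mu=\sum q_j\psi_j$ and $\nu=\sum q_j\psi_j'$. Suppose that $\psi_j$ and $\psi_j'$ are carried by the maximizers of $a_jr$ and $a_jr'$ respectively, and that the maxima $u_j,u_j'$ are positive. Then for some $\epsilon>0$,*
$$\nu\{r>r'\}\le\mu\{r\ge r'+\epsilon\}.$$

*Proof.* Let $J=\{j:u_j>u_j'\}$, and choose $\epsilon>0$ with $\epsilon a_j(v)\le u_j-u_j'$ for all $j\in J$. If $x$ maximizes $a_jr'$ and $r(x)>r'(x)$, then $j\in J$. If $j\in J$ and $x$ maximizes $a_jr$, then $a_j(x)(r(x)-r'(x))\ge u_j-u_j'$, so $r(x)\ge r'(x)+\epsilon$. Hence $\sum_{j\in J}q_j$ lies between the two sides. ∎

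**Lemma 3.** *Let $\mu,\nu$ be measures of mass $q$ on a bounded interval, with no common atom. Let $D(x)=\mu((-\infty,x))-\nu((-\infty,x))$. If $\nu\{D>0\}\le\mu\{D\ge\epsilon\}$ for some $\epsilon>0$, then $D\le0$.*

*Proof.* Let $\alpha,\gamma$ be the quantile functions of $\mu,\nu$ on $(0,q)$, and let $E=\{\alpha<\gamma\}$. If $s\in E$ is a continuity point of $\alpha$, then
$$\mu((-\infty,\gamma(s)))>s\ge\nu((-\infty,\gamma(s))).$$
Thus $|E|\le\nu\{D>0\}$.

Let $E'$ be the set of $s$ such that $D(\alpha(s))\ge\epsilon$ and $\alpha(s)$ is not an atom of $\nu$. Then $|E'|=\mu\{D\ge\epsilon\}\ge|E|$. For $s\in E'$ we have $\nu((-\infty,\alpha(s)])\le s-\epsilon$, and so $(s-\epsilon,s]\subseteq E$. In particular $E'\subseteq E$.

If $E'$ were nonempty with infimum $s_0$, then $(s_0-\epsilon,s_0)\subseteq E\setminus E'$, contradicting $|E'|\ge|E|$. So $E'$ is empty, $|E|=0$, and $D\le0$. ∎

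*Proof of Theorem 2.* We first show that the $\mu_i$ coincide within one NE, and then compare two NEs.

*Part I.* Fix an NE. Call primary $k$ *last* if it shares no atom with a rival and, for $\mu_k$-almost every $x$, all rivals have $F_i(x)>0$.

Let $k$ be last and $i\ne k$. At $\mu_k$-almost every $x$ a sale is possible, so (D2) gives $B_{ik}(x)>0$. By (1), Lemma 2 and $B_{ik}\le 1$,
$$\mu_k\{F_i>F_k\}\le\mu_k\{r_i>r_k\}\le\mu_i\{r_i\ge r_k+\epsilon\}\le\mu_i\{F_i-F_k\ge\epsilon\}.$$
Lemma 3 now gives
$$F_i\le F_k\quad\text{whenever $k$ is last.}\tag{4}$$

Let $L^*$ be the largest of the lower endpoints of the supports of the $\mu_i$. By (D2) and Lemma 1(2), a primary with no mass on $(-\infty,L^*]$ is last.

Such a primary exists. Otherwise, a primary $k$ with lower endpoint $L^*$ has an atom there. By Lemma 1(2) it shares no atom, so every rival has $F_i(L^*)>0=F_k(L^*)$. Then $k$ is last, contradicting (4).

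Applying (4) to such a primary shows that nobody has mass on $(-\infty,L^*]$. So everybody is last. The $\mu_i$ are therefore equal, and they are atomless because they share no atom.

*Part II.* Let $\mu,\nu$ be the common measures of two NEs, with distribution functions $F,G$. Put $r(x)=R(x,F(x))$ and $r'(x)=R(x,G(x))$. The function $R(x,\cdot)$ is $l$-Lipschitz, and it is strictly decreasing for $\nu$-almost every $x$. By Lemma 2,
$$\nu\{G>F\}\le\nu\{r>r'\}\le\mu\{r\ge r'+\epsilon\}\le\mu\{G-F\ge\epsilon/l\}.$$
Apply Lemma 3 after the reflection $x\mapsto-x$. This gives $G\le F$, and by symmetry $F=G$.

Theorem 1 now supplies $\mu^*$, and Lemma 1 shows that (2) is necessary and sufficient. ∎

*Proof of Corollary 1.* On $\mathcal B_j\cap\mathcal B_k$ we have $a_j/a_k=u_j^*/u_k^*$. This set is countable and hence $\mu^*$-null, so (2) determines $\psi_{i,j}$. ∎

*Proof of Theorem 3.* A finite $x=Y_j(s,u_j)$ is attained by upper semicontinuity. By left continuity it satisfies
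$$a_j(x)R(x,s)=u_j.\tag{5}$$
It follows that $Y_j(\cdot,u_j)$ and $Y(\cdot,u)$ are strictly increasing where finite.

*Necessity.* Clearly $u^*\ge\underline u$. Let $x_s=\min\{x:F^*(x)\ge s\}$. This point is in the support of $\mu^*$, and so in some $\mathcal B_j$. If $a_j(x)R(x,s)\ge u_j^*$, then $F^*(x)\ge s$ by the definition of $u_j^*$. So $Y_j(s,u_j^*)\ge x_s$, with equality exactly when $x_s\in\mathcal B_j$. Thus $Y(s,u^*)=x_s$, and (2) implies (3).

*Sufficiency.* Let $u\ge\underline u$ satisfy (3). Apply the max-flow min-cut theorem to the finitely many cells cut out by the $E_j(u)$. It partitions $(0,q)$, up to a null set, into sets $T_j\subseteq E_j(u)$ with $|T_j|=q_j$. Let every primary, in state $j$, select $Y(s,u)$ with $s$ uniform on $T_j$. The resulting distribution function $F$ is continuous and $F(Y(s,u))=s$. By (5), state $j$ earns $u_j$.

Suppose that $a_j(x)R(x,F(x))>u_j$. Then $F(x)<q$, since $u_j\ge\underline u_j$. For $s$ slightly above $F(x)$ we get $Y(s,u)\le x$, and so $F(x)\ge s$, which is absurd. The profile is therefore an NE, and $u=u^*$.

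*The iteration.* By separation and (5), each $E_j(u)\cap E_k(u)$ with $j\neq k$ is countable. In particular $|E_j(u^*)|=q_j$.

The function $Y_j(s,\cdot)$ is left-continuous, and $Y_j(s,u_j+)\le Y_j(s',u_j)$ for $s'>s$. So it is continuous at a given $u_j$ for all but countably many $s$. By dominated convergence, $|E_j(u)|$ is continuous in $u$. It is non-increasing in $u_j$ and non-decreasing in the other coordinates.

These facts show that each step is defined and preserves $u\le u^*$. The iterates increase to a limit $u\le u^*$ with $|E_j(u)|\le q_j$ for all $j$. Since $Y(s,u)\le Y(s,u^*)<\infty$, the sets $E_j(u)$ cover $(0,q)$. So all these inequalities are equalities, (3) holds, and $u=u^*$. ∎

### C. Proof of the Results of Section IV

We first record some properties of the supports. We then prove Theorems 4 and 5, which together give Corollary 2.

**Lemma 4.** *Consider an NE with fixed demand, and let $L$ be the lowest point in the supports of the $\mu_i$.*

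1. *We have $L<v$. The point $L$ is in at least $m+1$ supports, and not all of these primaries have an atom at $L$.*
2. *There are no atoms in $(L,v)$, and none at $L$ if $m=1$. At most one primary has an atom at $v$.*
3. *Every point of $(L,v)$ is in at least two supports.*

*Proof.* Margins increase strictly where they are positive, so Lemma 1(1) gives:
$$\text{if $x<v$ is in the support of $\mu_i$, then $r_i(y)<r_i(x)$ for all $y>x$.}\tag{6}$$
Lemma 1(2) gives $L<v$ and the claim about atoms at $v$. Applying (6) at $L$, where $r_i=1$, shows that $L$ is in the supports of $m$ rivals of $i$. Lemma 1(2) completes part 1. Consequently $B_{ik}>0$ on $(L,v]$, and also at $L$ if $m=1$.

Suppose that $i$ has an atom at such a point $x<v$. No rival has one there, by Lemma 1(2). Each $r_k$ with $k\ne i$ jumps down just after $x$, so some interval $(x,x+\eta)$ contains no best response of any rival. Then $r_i$ is constant on $[x,x+\eta]$, contradicting (6).

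For part 3, let $y$ be the largest support point not exceeding $x\in(L,v)$. If $y=L$, the primaries in part 1 all have atoms at $L$. If $L<y<x$, then (6) fails at $y$. So $x$ is in the support of some $\mu_i$. If it were in no other support, $r_i$ would be constant near $x$, again contradicting (6). ∎

*Proof of Theorem 4.* Let $F=(F_i)$ and $G=(G_i)$ come from two NEs, with lowest penalties $L_F$ and $L_G$. Superscripts indicate the NE. We say that $i$ is *$F$-active* at $x$ if $x$ is in the support of $\mu_i^F$, and similarly for $G$.

*Step 1: envelopes.* Let $A_i^F=\max_ja_j/u_{i,j}^F$, where $j$ runs over the states of $i$. Then $A_i^Fr_i^F\le1$, with equality where $i$ is $F$-active. State $j$ is played only where it attains this maximum.

By Assumption 1, if $j$ attains a positive maximum at $x$, then no higher state attains the maximum at any $y>x$. So the states are played in decreasing order, and $F_i$ determines the $\psi_{i,j}$. It is therefore enough to prove that $F=G$.

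Let $z_i=\log(A_i^F/A_i^G)$. Both envelopes become positive at the same point, and $z_i$ is constant just to the right of it. We extend $z_i$ to the left by this constant.

Suppose that on an open interval the maximizing states are $j$ for $F$ and $j'>j$ for $G$. There $z_i$ is strictly increasing, and $F_i\ge Q\ge G_i$ with $Q=\sum_{k>j}q_{i,k}>0$. Thus finitely many points cut the penalty range into intervals, on each of which one of the following holds:

- (a) $z_i$ is constant;
- (b) $z_i$ is strictly increasing, and $F_i\ge Q\ge G_i$ for a constant $Q>0$;
- (c) $z_i$ is strictly decreasing, and $F_i\le Q\le G_i$ for a constant $Q>0$.

*Step 2: a nearly monotone quantity.* Define $h$, $\sigma_i$ and an interval $I$ as follows.

| | $h(s)$ | $\sigma_i$ | $I$ |
|---|---|---|---|
| $m=1$ | $-\log(1-s)$ | $\log A_i$ | $[\min(L_F,L_G),v]$ |
| $m=l-1\ge2$ | $\log s$ | $\log(1-1/A_i)$ | $(\max(L_F,L_G),v]$ |

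In the first case $r_i=\prod_{k\ne i}(1-F_k)$. In the second case $r_i=1-\prod_{k\ne i}F_k$. There Lemma 4(1) makes every primary active at the lowest penalty, so $A_i=1$ at that point, and $A_i>1$ and $F_i,G_i>0$ on $I$. In both cases
$$\sum_{k\ne i}h(F_k)\ge\sigma_i^F,\quad\text{with equality where $i$ is $F$-active,}$$
and likewise for $G$. Put
$$\delta_i=h(F_i)-h(G_i),\qquad\Delta=\sum_i\delta_i,\qquad\lambda_i=\sigma_i^F-\sigma_i^G,\qquad D_i=\delta_i+\lambda_i,$$
where $\lambda_i$ means $z_i$ if $m=1$. These functions are continuous and locally of bounded variation on $I$, and $\lambda_i$ has the sign of $z_i$. Subtracting the inequalities for $F$ and $G$ gives
$$D_i\ge\Delta\ \text{ where $i$ is $F$-active},\qquad D_i\le\Delta\ \text{ where $i$ is $G$-active}.\tag{7}$$

For $t\ge0$ define
$$V_t=\sum_i\big[(D_i-t)^+-(\lambda_i-t)^+\big]-(\Delta-t)^+.$$
We claim that for every $x\in I$,
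$$V_0(x)\le0,\qquad\limsup_{t\downarrow0}V_t(x)/t\le0.\tag{8}$$

First, $V_t(v)\le0$. Indeed, the $i$th bracket can be positive at $v$ only if $\delta_i(v)>0$, which requires an atom of $\mu_i^G$ at $v$. There is at most one such $i$, and for it $D_i(v)\le\Delta(v)$ by (7).

Next, let $\chi_i=\mathbf 1\{D_i>t\}-\mathbf 1\{\lambda_i>t\}$. The chain rule for continuous functions of bounded variation gives
$$dV_t=\sum_i\big(\mathbf 1\{D_i>t\}-\mathbf 1\{\Delta>t\}\big)\,d\delta_i+\sum_i\chi_i\,d\lambda_i.$$
The first sum is nonnegative by (7). A nonzero $\chi_i$ has the sign of $\delta_i$, so $\chi_i\,dz_i\ge0$ by (a)–(c). For $m=1$ this shows that $V_t$ is non-decreasing, and (8) follows.

For $m=l-1\ge2$ we have
$$d\lambda_i=(e^{-\sigma_i^F}-1)\,dz_i+(e^{-\lambda_i}-1)\,e^{-\sigma_i^G}\,d\log A_i^G.$$
The coefficient of $dz_i$ is positive. Also $\chi_i=-1$ forces $\lambda_i>t$, and $\chi_i=1$ forces $\lambda_i\le t$. Hence $\chi_i(e^{-\lambda_i}-1)\ge-t\,\mathbf 1\{0<\lambda_i\le t\}$, and
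$$V_t(x)\le t\sum_i\int_x^v\mathbf 1\{0<\lambda_i\le t\}\,e^{-\sigma_i^G}\,d\log A_i^G.$$
The integrals tend to $0$ with $t$ by dominated convergence. This proves (8).

*Step 3: the lowest penalties agree if $m=l-1\ge2$.* Suppose that $L_F<L_G$, and let $x\downarrow L_G$. Every $\lambda_i$ tends to $+\infty$, and every $\delta_i$ is bounded below. Also $\Delta\to+\infty$, since some $G_i$ tends to $0$ by Lemma 4(1). So at some $x$ all of $\lambda_i,D_i,\Delta$ are positive. There $V_t(x)=t$ for small $t$, contradicting (8). By symmetry, $L_F=L_G$.

*Step 4: $F$ and $G$ cannot separate.* Let $x_0\le v$ be the largest point such that $F=G$ on $(-\infty,x_0]$, and suppose that $x_0<v$. Either $x_0\in I$, or $m=l-1\ge2$ and $x_0=L_F=L_G$. In the latter case all $z_i(x_0)=0$.

Choose $U=(x_0,x_0+\eta)\subset I$ so short that each $z_i$ satisfies one of (a)–(c) on $U$ and has constant sign there. Let $P,Z,N$ be the sets of primaries for which this sign is positive, zero and negative.

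After shrinking $U$, each $i\in P$ has a constant $Q_i$ with
$$F_i\ge Q_i\ge G_i\quad\text{on }U.\tag{9}$$
If $z_i(x_0)=0$, this is (b), and $Q_i>0$. If $z_i(x_0)>0$, then $D_i>\Delta$ near $x_0$, so by (7) $G_i$ stays equal to $F_i(x_0)$.

Shrinking $U$ again, we may assume that each $i\in P$ has either $\delta_i>0$ throughout $U$, or $F_i$ constant on $U$. The argument for (9), with $F$ and $G$ exchanged, gives $\delta_i\le0$ on $U$ for $i\in N$.

It follows that $V_0=\sum_i\delta_i^+-\Delta^+$ on $U$. By (8), at no point of $U$ do the $\delta_i$ take both signs.

Consider $x\in U$ with $\Delta(x)>0$. We claim that every $F$-active primary at $x$ belongs to $P$. It cannot belong to $N$, where $D_i<0$, by (7). If it belongs to $Z$, then $\delta_i(x)=D_i(x)\ge\Delta(x)$, so all the other $\delta_k(x)$ vanish. Lemma 4(3) provides a second $F$-active primary $k$, and $\lambda_k(x)=D_k(x)\ge\Delta(x)>0$. So $k\in P$ and $\delta_k(x)=0$. This makes $F_k$ constant on $U$, although $k$ is active at $x$. The claim follows.

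Now suppose that $(y,y')$ is a component of $U\cap\{\Delta>0\}$.

*Case i: $y\in I$.* Then all $\delta_i(y)=0$. By the claim, $F_i$ is constant on $(y,y')$ for $i\notin P$. So $\delta_i\le0$ there, and hence $\delta_i=0$. At any $x\in(y,y')$ and for small $t$,
$$V_t(x)=\sum_{i\in P}\delta_i(x)-(\Delta(x)-t)=t.$$
This contradicts (8).

*Case ii: $y=x_0=L_F\notin I$.* By Lemma 4(1), some primary has $F_i(x)\to0$ as $x\downarrow y$ and is $F$-active at points of $(y,y')$. By the claim, $i\in P$. This contradicts (9), because $Q_i>0$ here.

Hence $\Delta\le0$ on $U$. Exchanging $F$ and $G$ gives $\Delta=0$ just to the right of $x_0$. So all $\delta_i$ vanish there, contradicting the choice of $x_0$. Thus $F=G$ up to $v$. The atoms at $v$ agree as well, since the total masses are equal. ∎

*Proof of Theorem 5.* We construct two profiles first and fit the margins to them. We seek profiles $F,G$ on $[0,v]$ with the same total masses, in each of which no atom is shared. We also seek constants $\kappa_i>0$, not all equal to $1$, and positive continuous functions $b_i$ such that:

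- **(C1)** $r_i^F\le b_i$ and $\kappa_ir_i^G\le b_i$, with equality on the supports of $\mu_i^F$ and $\mu_i^G$ respectively;
- **(C2)** the distinct $b_i$ can be listed so that the first one, and the ratio of each to its predecessor, are strictly decreasing.

Given these, let primary $i$ have one available state, with margin $a=C_i/b_i$ on $[0,v]$ and with probability equal to its total mass. Extend this margin by $a(0)(1+x/d_i)^+$ for $x<0$ and by $a(v)(1+(x-v)/d_i)$ for $x>v$, where $d_i>0$ strictly decreases along the list. The ratio of each margin to its predecessor is then bounded and, where positive, strictly increasing. Choose the $C_i$ so that it is below $1$.

These margins define admissible penalty functions, listed from the best state to the worst, that satisfy Assumption 1. By (C1) and Lemma 1(3), $F$ and $G$ are NEs, with payoffs $C_i$ and $C_i/\kappa_i$.

*Part I: $l=4$, $m=2$.* If the rivals' distribution functions take the values $s_1,s_2,s_3$, then
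$$r_i=1-s_1s_2-s_1s_3-s_2s_3+2s_1s_2s_3.\tag{10}$$
Take $v=6$ and $(\beta_1,\beta_2,\beta_3)=(5,50,80)\cdot10^{-6}$. Let $\kappa_i=1-\beta_i$ for $i\le3$, and $\kappa_4=1$.

We first define the profiles on $[0,2]$. For $H=F$ put $(L,\xi)=(0,0.002)$, and for $H=G$ put $(L,\xi)=(1,0.0016)$. Let $H=0$ up to $L$. On $(L,2]$ let $p_i=\beta_i(x-L)/(1-\beta_iL)$ and
$$H_3=\min\{\xi,\sqrt{p_1p_2/p_3}\},\qquad H_1=p_2/H_3,\qquad H_2=p_1/H_3,\qquad H_4=0.\tag{11}$$
These functions are continuous and non-decreasing. The cap $\xi$ is reached at $x=1.28$ for $F$ and at $x\approx1.82$ for $G$. For $i\le3$ we have on $[0,2]$
$$(1-\beta_iL)\,r_i^H\le1-\beta_ix.\tag{12}$$
Equality holds on $[L,2]$ for $i=1,2$, and from $L$ until the cap is reached for $i=3$.

On $[2,6]$ interpolate Table I linearly. Primaries 1, 2 and 3 have no further mass. Primary 4 has total mass $1/2$ and places the remainder at $v$.

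**Table I.** The two profiles, in units of $10^{-3}$.

| $x$ | $F_1$ | $F_2$ | $F_3$ | $F_4$ | $G_1$ | $G_2$ | $G_3$ | $G_4$ |
|---|---|---|---|---|---|---|---|---|
| 2 | 50 | 5 | 2 | 0 | 31.2516† | 3.1250† | 1.6 | 0 |
| 3 | 100 | 50 | 2 | 0 | 93.7547† | 59.3753† | 1.6 | 0 |
| 4 | 100 | 62 | 2 | $\zeta$ | 100 | 62.5908† | 1.6 | 0 |
| 5 | 100 | 200.5305† | 2.001012† | $\zeta$ | 100 | 200 | 1.6 | 0.001 |
| 6 | 100 | 818.21† | 485.84† | $\zeta$ | 100 | $=F_2$ | $=F_3$ | 0.001 |

Unmarked numbers are exact. The entries marked † are rounded. Their exact values, and $\zeta=9.992/101.6$, are defined by the equations $r_i^F(x)=\kappa_ir_i^G(x)$ for
$$i=1,2\text{ at }x=2,3;\qquad i=2,4\text{ at }x=4;\qquad i=2,3\text{ at }x=5,6.\tag{13}$$
In this order, each equation is linear in one new unknown, with a nonzero coefficient.

On an interval where only one rival of $i$ moves, $r_i$ is affine. So (13) gives $r_i^F=\kappa_ir_i^G$ on $[2,3]$ for $i=1$, on $[2,6]$ for $i=2$, and on $[5,6]$ for $i=3$. Differentiating (10) gives Table II.

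**Table II.** Rates of decrease, in units of $10^{-6}$. Single values are rounded.

| | $[2,3]$ | $[3,4]$ | $[4,5]$ | $[5,6]$ |
|---|---|---|---|---|
| $r_1^F$ | 90 | $\ge24$ | $>200$ | $>200$ |
| $\kappa_1r_1^G$ | 90 | 5.14 | $>200$ | $>200$ |
| $r_2^F=\kappa_2r_2^G$ | 100 | 9.99 | 0.101 | 48422 |
| $r_3^F$ | $>1900$ | 1200 to 1216 | 13864 | 61816 |
| $\kappa_3r_3^G$ | $>1900$ | $<713$ | $<13742$ | 61816 |
| $r_4^F$ | | 1219.2 | $>14074$ | $>110000$ |
| $r_4^G$ | | $<730$ | 13916.8 | $>110000$ |

Define $b_i=\max(r_i^F,\kappa_ir_i^G)$, with two exceptions. On $[4,6]$ let $b_1$ decrease at the constant rate $0.05\cdot10^{-6}$. By Table II it still dominates both functions. On $[0,3]$ let $b_4(x)=b_4(3)e^{\Lambda(3-x)}$. For large $\Lambda$ this dominates both functions and makes $b_4/b_3$ strictly decreasing, since the functions involved are Lipschitz.

We check (C1). For primaries 1, 2 and 3 on $[0,2]$ it follows from (12). Beyond that, we use the identities above and three consequences of Table II:

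- $r_1^F-\kappa_1r_1^G$ decreases on $[3,4]$ and vanishes at $3$. So $b_1=\kappa_1r_1^G$ on $[3,4]$.
- $r_3^F-\kappa_3r_3^G$ decreases on $[3,5]$ and vanishes at $5$. So $b_3=r_3^F$ on $[3,5]$.
- $r_4^F-r_4^G$ decreases on $[3,5]$ and vanishes at $4$. So $b_4=r_4^F$ on $[3,4]$ and $b_4=r_4^G$ on $[4,5]$.

Finally, $r_4^F(6)=r_4^G(6)$. This covers all the supports.

We check (C2). On $[0,2]$ the rates of decrease of $b_1,b_2,b_3$ are $5$, $50$ and at least $80$, in the units of Table II. With that table, $0<-b_1'<-b_2'<-b_3'$ on $[0,6]$ and $-b_3'<-b_4'$ on $[3,6]$, except at finitely many points. Also $b_1(0)=b_2(0)=b_3(0)$ and $b_4(3)<b_3(3)$. So on these ranges each function is no larger than its predecessor and falls faster, which gives (C2).

*Part II: $l=m+2$, $m>2$.* Add $m-2$ identical primaries, all denoted by the index $0$, each of total mass $\theta<1$. Put $b_0=1-\beta_0x$ and $\kappa_0=1-\beta_0$, and define $p_0$ like the other $p_i$. Starting from $L$, let
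$$H_i=(p_0^{m-2}p_1p_2p_3)^{1/m}/p_i\qquad(i=0,1,2,3)$$
until $H_0=\theta$. During this stage $r_i^H=1-p_i$. The stage has length $O(\beta_0^2)$. After it, keep $H_0=\theta$ and use (11) with $p_i/\theta^{m-2}$ in place of $p_i$. The two formulas agree at the junction, and (12) continues to hold with the same cases of equality.

From then on, each $r_i$ with $1\le i\le4$ is a multi-affine function of the other three original primaries. This function tends to (10) as $\theta\to1$. So for $\theta$ near $1$, the equations (13) have solutions near those in Table I, and all strict comparisons in Part I persist. Fix such a $\theta$. The resulting profiles on $[2,6]$ do not depend on $\beta_0$.

It remains to check that $1-r_0^H\ge p_0$ after the first stage. Up to $x=2$ we have $1-r_0^H=p_1H_1/\theta$. Its ratio to $p_0$ equals $1$ at the junction and increases afterwards. On $[2,6]$, $1-r_0^H$ is bounded below by a positive number independent of $\beta_0$. A small $\beta_0$ therefore gives (C1). It also gives (C2), with $b_0$ first in the list.

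*Part III: increasing $l$.* Suppose that we have an example in which primary 4 has an atom at $v$ in both profiles, there are no other atoms, and $\kappa_4=1$. We add one primary, denoted by $*$, and replace $v$ by $v+1$, keeping these properties.

In both profiles, the newcomer spreads a mass $\eta$ uniformly over $[v,v+1]$. Put $\kappa_*=r_*^F(v)/r_*^G(v)$. Primary 4 takes from its atom a fixed small mass $\omega$ under $G$, and $\kappa_*\omega$ under $F$, and spreads it uniformly over $[v,v+1]$. It moves the rest of the atom to $v+1$.

On $[v,v+1]$, $r_*$ is the same affine function of primary 4's distribution function in both profiles, so $r_*^F=\kappa_*r_*^G$. Also $r_4^F=r_4^G$. Take these two functions as $b_*$ and $b_4$. Extend each other $b_i$ by $b_i(v)(b_4(x)/b_4(v))^{\alpha_i}$, where the exponents are positive, strictly increase along the list, and have $\alpha_4=1$.

On this interval, the logarithmic rates of decrease of the old $b_i$ are $O(\eta)$. Those of $r_i^F$ and $r_i^G$, for $i\ne4$, are bounded below independently of $\eta$, because primary 4 moves. So (C1) and (C2) hold there for small $\eta$, with $b_*$ last in the list. On $[0,v]$ extend $b_*$ by a steep exponential, as for $b_4$ in Part I. Induction on $l$ completes the proof. ∎

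### D. Proof of the Result of Section V

*Proof of Theorem 6.* Take $v=10$, and write $y_i=1-F_i$ and $\tilde y_i=1-G_i$. All four functions start at $1$ at $x=0$. On the ten successive unit intervals, halve the following functions at a constant exponential rate and keep the others fixed:
$$y_1;\quad y_2;\quad y_1,\tilde y_1;\quad\tilde y_2;\quad\tilde y_1;\quad y_2;\quad y_1;\quad y_2,\tilde y_2;\quad\tilde y_1;\quad\tilde y_2.$$
All four end at $1/8$. For primary $i$ with rival $k$, the ratio $\rho_i=r_i^F/r_i^G=y_k/\tilde y_k$ lies in $[1/2,1]$. Adding up the masses gives
$$\mu_1^F\{\rho_1<1\}=\tfrac38<\tfrac12<\tfrac58=\mu_1^G\{\rho_1=\tfrac12\},$$
$$\mu_2^F\{\rho_2<1\}=\tfrac58<\tfrac23<\tfrac34=\mu_2^G\{\rho_2=\tfrac12\}.$$
Multiply all four functions by $e^{-\eta x}$. They become strictly decreasing and the $\rho_i$ are unchanged. For small $\eta>0$ the strict comparisons with $1/2$ and $2/3$ persist.

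Give primary $i$ two states. The first has margin $1/y_k$, and has probability $1/2$ if $i=1$ and $2/3$ if $i=2$. The second has margin $1/\tilde y_k$ and carries the remaining mass of $\mu_i$.

Under $F$, the first state is indifferent on $[0,10]$, and the best responses of the second form the set $\{\rho_i=1\}$. Under $G$, the second state is indifferent, and the best responses of the first form the set $\{\rho_i=1/2\}$. The displayed inequalities allow both $\mu_i^F$ and $\mu_i^G$ to be split between the two states accordingly. By Lemma 1(3), both profiles are NEs. The first state earns $1$ under $F$ and $2$ under $G$.

Finally, extend the four margins outside $[0,10]$ and multiply them by constants, as in the proof of Theorem 5. This orders them by quality and changes no best response. ∎
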